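# Hecke operators on half-integral weight Siegel modular forms: a short proof of Walling's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walling described the action of the operators $\widetilde T_j(p^2)$ on the Fourier coefficients of a Siegel modular form of weight $k+1/2$ by counting totally isotropic subspaces. We give a short proof of her formula, for every degree, weight, level and character. Averaging the classical theta function over its characteristics expresses each automorphy factor as an exponential sum. We leave this sum unevaluated, and the formula then follows from orthogonality of characters.

*2010 Mathematics Subject Classification:* 11F46, 11F60, 11F37, 11F27, 11F30.

## §0. Introduction

The Fourier coefficients of a modular form often count something. For the Siegel theta series of a positive definite lattice they count representations of one quadratic form by another, and if the lattice has odd rank then the weight is half-integral. To obtain relations between such numbers from Hecke theory, one needs to know what a Hecke operator does to a Fourier expansion.

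For half-integral weight and degree 1, this was determined by Shimura [9]. For integral weight and arbitrary degree, Hafner and Walling [4] gave the answer as a sum over lattices. Zhuravlev [12] developed the Hecke rings for half-integral weight and arbitrary degree. Walling then found generators $\widetilde T_j(p^2)$ whose action is given by counting totally isotropic subspaces over $\mathbb F_p$. This formula, Theorem 3.3 of [10], is the main result of that paper.

The proof in [10] takes the coset representatives from [4] and finds their automorphy factors by repeated theta inversion. This produces quadratically twisted Gauss sums over symmetric matrices, whose values are taken from Saito [8]. Those values are matched with numbers of isotropic subspaces by classifying quadratic spaces over $\mathbb F_p$ and solving coupled recursions (Lemma 3.1 of [10]), and a further induction gives the formula. Other evaluations of the twisted sums have since been given by Walling [11] and by Elber and Lheem [3]. In [11] the passage to isotropic subspaces still relies on Lemma 3.1 of [10].

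Here we prove the formula without evaluating any Gauss sum, even the classical one, and without classification, recursion or induction. We quote only the theta transformation formula for $x^2+y^2$ and three textbook facts about $Sp_n(\mathbb Z)$, all stated in §1. We first list the cosets (Lemma 2.1). Next we show that the automorphy factor of each representative is a power of $p$ times the mean of $\exp(2\pi i\,{}^txYx/p)$ over vectors $x$, for a symmetric matrix $Y$ (Proposition 2.2). The exponent is linear in $Y$, so we can sum over $Y$ before summing over $x$. What survives is the condition that the graph of the linear form ${}^tx$ be totally isotropic (Lemma 3.1), and the formula follows (Theorem 3.2).

Several of these ideas have earlier sources. Triangular coset representatives are classical [1], and it is known from [12] and [10] that their automorphy factors are Gauss sums. Indexing cosets by lattices, and completing a character sum by counting subspaces, come from [4]. Averaging over characteristics is the device used to define Hecke operators on Jacobi forms [2], and Proposition 2.2 amounts to computing a matrix coefficient of the Weil representation. Thus our argument is related to Ibukiyama's comparison of Jacobi forms with forms of half-integral weight [5], [6], although we use no result from that theory. The reading of a Gauss sum as a character sum over the matrices $x\,{}^tx$ also appears in §7 of [7].

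Our references to [10] are to the arXiv version. In its statement of the formula a factor $\chi(p)^{2n_2}$, which is 1 for real characters, has been dropped. We restore this factor, and explain in the final remark why it is needed.

## §1. Preliminaries

Fix positive integers $n,k,N$ with $4|N$, a Dirichlet character $\chi$ modulo $N$, and a prime $p\nmid N$; so $p$ is odd. Let $\epsilon$ be the nontrivial character modulo 4, and set $\chi'=\chi\epsilon^{k+1}$. (This is the character $\chi'$ of [10].) Vectors are columns, and we write
$$\psi(t)=\exp(2\pi it),\qquad \mathrm e\{M\}=\exp(\pi i\operatorname{Tr}M),\qquad T[H]={}^tHTH.$$
For a function on $\mathbb Z^m$ that is periodic under a sublattice of finite index, $\operatorname{mean}$ denotes its average over a period.

A matrix $g=\begin{pmatrix}A_g&B_g\\C_g&D_g\end{pmatrix}\in Sp_n(\mathbb Q)$ acts on the Siegel upper half-space $\mathcal H_{(n)}$ by $g\tau=(A_g\tau+B_g)(C_g\tau+D_g)^{-1}$. We put $g^*={}^tg^{-1}$. Set
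$$G=\{g\in Sp_n(\mathbb Z[1/p]):\ C_g\equiv0 \bmod N\},\qquad \Gamma=G\cap Sp_n(\mathbb Z)=\Gamma_0^{(n)}(N).$$
As $p$ is a unit modulo $N$, the formulas $\chi(g)=\chi(\det D_g)$ and $\epsilon(g)=\epsilon(\det D_g)$ define characters of the group $G$.

The elements of $Sp_n(\mathbb Q)$ with $C_g=0$ are the matrices
$$g(H,S)=\begin{pmatrix}H^{-1}&H^{-1}S\\0&{}^tH\end{pmatrix},\qquad H\in GL_n(\mathbb Q),\quad S\in\mathbb Q^{n,n}_{\rm sym}.$$
They satisfy
$$g(H,S)\tau=(\tau+S)[{}^tH^{-1}],\qquad g(H',S')\,g(H,S)=g(HH',\,S+HS'\,{}^tH).\tag{1}$$

For the following standard facts, see §3.3 of [1].

**Proposition 1.1.**

(a) *Every element of $Sp_n(\mathbb Q)$ has the form $\gamma\,g(H,S)$ with $\gamma\in Sp_n(\mathbb Z)$.*

(b) *Every element of $Sp_n(\mathbb Q)$ has the form $\gamma_1\,g(\operatorname{diag}\{d_1,\dots,d_n\},0)\,\gamma_2$ with $\gamma_1,\gamma_2\in Sp_n(\mathbb Z)$ and positive integers $d_n|\cdots|d_1$.*

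(c) *For every positive integer $q$, reduction maps $Sp_n(\mathbb Z)$ onto $Sp_n(\mathbb Z/q\mathbb Z)$.*

For $v=\binom ab$ with $a,b\in\mathbb R^n$, the theta function with characteristic $v$ is
$$\Theta(\tau,v)=\sum_{x\in\mathbb Z^n}\psi\big(\tau[x+a]+{}^tb(2x+a)\big),$$
and we set $\theta(\tau)=\Theta(\tau,0)$. The next result is the case $Q=2I_2$ of Theorems 1.3.13 and 1.4.10 of [1], which are also stated as Proposition 5.1 of [6].

**Theorem 1.2 (Transformation Formula).** *For $\gamma\in\Gamma_0^{(n)}(4)$,*
$$\theta(\gamma\tau)\,\Theta(\gamma\tau,\gamma^*v)=\epsilon(\det D_\gamma)\det(C_\gamma\tau+D_\gamma)\,\theta(\tau)\,\Theta(\tau,v).$$

Put $J(\gamma,\tau)=\theta(\gamma\tau)/\theta(\tau)$. Taking $v=0$, and then dividing, we get for $\gamma\in\Gamma$
$$J(\gamma,\tau)^2=\epsilon(\gamma)\det(C_\gamma\tau+D_\gamma),\qquad \Theta(\gamma\tau,\gamma^*v)=J(\gamma,\tau)\,\Theta(\tau,v).\tag{2}$$

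Consider pairs $[g,\varphi]$, where $g\in Sp_n(\mathbb Q)$ and $\varphi$ is analytic on $\mathcal H_{(n)}$ with $|\varphi(\tau)|^2=|\det(C_g\tau+D_g)|$. They form a group, which acts on functions, by the rules
$$[g_1,\varphi_1][g_2,\varphi_2]=[g_1g_2,\ \varphi_1(g_2\tau)\varphi_2(\tau)],\qquad f|[g,\varphi]=\varphi(\tau)^{-2k-1}f(g\tau).$$
The pairs $\widetilde\gamma=[\gamma,J(\gamma,\tau)]$ with $\gamma\in\Gamma$ form a subgroup $\widetilde\Gamma$.

**Definition.** The space $\mathcal M_{k+1/2}(\Gamma,\chi)$ consists of the analytic functions $f$ on $\mathcal H_{(n)}$ with $f|\widetilde\gamma=\chi(\gamma)f$ for all $\gamma\in\Gamma$. (When $n=1$ one also imposes the usual condition at the cusps; it plays no part here.)

Such an $f$ has an expansion $f(\tau)=\sum_Tc(T)\,\mathrm e\{T\tau\}$ over even integral $T$, meaning symmetric integral matrices with even diagonal. We put $c(T)=0$ for all other $T$. We have $c(T[U])=c(T)$ for $U\in SL_n(\mathbb Z)$. So if $\Lambda=\mathbb Z^n$ carries the quadratic form $T$, and $\Omega=H\mathbb Z^n$ with $H\in GL_n(\mathbb Q)$ and $\det H>0$, we may write $c(\Omega)=c(T[H])$. Thus $\Omega$ takes its form and its orientation from $\Lambda$. We call $c(\Lambda)=c(T)$ the $\Lambda$th coefficient of $f$.

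Suppose that $p\Lambda\subseteq\Omega\subseteq\frac1p\Lambda$. By the elementary divisor theorem,
$$\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2,\qquad \Omega=p\Lambda_0\oplus\Lambda_1\oplus\tfrac1p\Lambda_2.\tag{3}$$
For each $\Omega$ we fix any such decomposition, and set $n_i=\operatorname{rank}\Lambda_i$ and $r=n_0+n_2$. We also fix $U\in SL_n(\mathbb Z)$ whose columns are bases of $\Lambda_0,\Lambda_1,\Lambda_2$, in that order. Hence
$$\Omega=U\Delta\mathbb Z^n,\qquad \Delta=\operatorname{diag}\{pI_{n_0},I_{n_1},p^{-1}I_{n_2}\}.$$
The form on $\Lambda_1$ is given by the middle diagonal block $T_1$ of $T[U]$.

Finally, $\beta(m,d)$ is the number of $d$-dimensional subspaces of $\mathbb F_p^m$. For a quadratic space $V$ over $\mathbb F_p$, possibly degenerate, $R^*(V,\langle0\rangle^d)$ is the number of $d$-dimensional subspaces that are totally isotropic, meaning that the form vanishes on them. Both numbers are 0 when $d<0$. We write $V\perp\langle2\rangle$ for the orthogonal sum of $V$ and a line with form $2t^2$.

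## §2. The standard generators and their automorphy factors

For $0\le\ell\le n$, set
$$X_\ell=\operatorname{diag}\{pI_\ell,I_{n-\ell}\},\qquad \delta_\ell=\operatorname{diag}\{X_\ell,X_\ell^{-1}\},\qquad \widetilde\delta_\ell=[\delta_\ell,p^{-\ell/2}].$$
As in [10], for $f\in\mathcal M_{k+1/2}(\Gamma,\chi)$ we define
$$f|T_\ell(p^2)=\sum_{\widetilde\gamma}\overline\chi(\gamma)\,f|\widetilde\delta_\ell^{-1}\widetilde\gamma,$$
with $\widetilde\gamma$ running over $(\widetilde\Gamma\cap\widetilde\delta_\ell\widetilde\Gamma\widetilde\delta_\ell^{-1})\backslash\widetilde\Gamma$. Since $\chi(\delta_\ell^{-1})=\chi(p)^\ell$, this says that
$$f|T_\ell(p^2)=\sum_{[g,\varphi]\in\widetilde\Gamma\backslash\widetilde\Gamma\widetilde\delta_\ell^{-1}\widetilde\Gamma}\chi(p)^\ell\,\overline\chi(g)\,f|[g,\varphi].\tag{4}$$
Each term depends only on its coset. Right multiplication by $\widetilde\Gamma$ permutes the cosets, so $f|T_\ell(p^2)$ obeys the same transformation law as $f$.

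We begin with the underlying cosets of $\Gamma$.

**Lemma 2.1.** *A complete set of representatives for $\Gamma\backslash\Gamma\delta_\ell^{-1}\Gamma$ is given by the matrices*
$$g_{\Omega,Z}=g(\Delta,Z)\,g(U,0)=g(U\Delta,\,UZ\,{}^tU),\qquad Z=\begin{pmatrix}Z_0&Z_1&0\\{}^tZ_1&Y/p&0\\0&0&0\end{pmatrix}.$$
*Here $p\Lambda\subseteq\Omega\subseteq\frac1p\Lambda$, the diagonal blocks have sizes $n_0,n_1,n_2$, and $Z_0,Z_1,Y$ are integral. The matrix $Z_0$ is symmetric and varies modulo $p^2$, the matrix $Z_1$ varies modulo $p$, and $Y$ is symmetric and varies modulo $p$ subject to having rank $\ell-r$ over $\mathbb F_p$.*

*Proof.* Let $\mathcal S$ be the set of $g\in G$ with $pg$ integral. Let $\mathcal S_\ell$ be the subset on which $pg$ has rank $\ell$ modulo $p$. We claim that $\mathcal S_\ell=\Gamma\delta_\ell^{-1}\Gamma$.

The inclusion $\supseteq$ is clear. If $g\in\mathcal S_\ell$, then each $d_i$ in Proposition 1.1(b) divides $p$, and so $g=\gamma_1\delta_\ell^{-1}\gamma_2$. By Proposition 1.1(c) there is some $\gamma\in\Gamma$ with $\gamma\equiv\gamma_2\bmod p^2$. Then $g\gamma^{-1}\delta_\ell=\gamma_1\delta_\ell^{-1}(\gamma_2\gamma^{-1})\delta_\ell$ is integral, because $p\delta_\ell^{\pm1}$ are. It also lies in $G$, and hence in $\Gamma$. This proves the claim.

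Now take $g\in\mathcal S$ and write $g=\gamma\,g(H,S)$ as in Proposition 1.1(a). Then $p\,g(H,S)$ is integral, so $g(H,S)\in\mathcal S$ and $\gamma\in\Gamma$. By (1), the coset $\Gamma g(H,S)$ determines, and is determined by, the lattice $\Omega=H\mathbb Z^n$ and the class of $S$ modulo $H\,\mathbb Z^{n,n}_{\rm sym}\,{}^tH$. Moreover, $g(H,S)\in\mathcal S$ exactly when $p\Lambda\subseteq\Omega\subseteq\frac1p\Lambda$ and $pH^{-1}S$ is integral.

So we may take $H=U\Delta$ and $S=UZ\,{}^tU$, where $Z$ is symmetric, $p\Delta^{-1}Z$ is integral, and $Z$ is taken modulo $\Delta\,\mathbb Z^{n,n}_{\rm sym}\,\Delta$. If $\Delta=\operatorname{diag}\{p^{e_1},\dots,p^{e_n}\}$, this means that the $(h,i)$ entry of $Z$ varies over
$$p^{\max(e_h,e_i)-1}\mathbb Z\,/\,p^{e_h+e_i}\mathbb Z.$$
This group is trivial when $e_h$ or $e_i$ is $-1$, and otherwise gives the stated ranges for $Z_0,Z_1,Y$.

Finally, modulo $p$ the only block rows of $p\,g(\Delta,Z)$ that can be nonzero are
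$$(I_{n_0},0,0,Z_0,Z_1,0),\qquad(0,0,0,0,Y,0),\qquad(0,0,0,0,0,I_{n_2}).$$
Hence $p\,g_{\Omega,Z}$ has rank $r+\operatorname{rank}Y$ modulo $p$. $\square$

For a symmetric $m\times m$ matrix $Y$ modulo $p$, set
$$\mathcal G(Y)=p^{-m}\sum_{x\in\mathbb F_p^m}\psi(Y[x]/p).$$
(So $\mathcal G(Y)=1$ when $m=0$.) We will not need the value of this sum.

**Proposition 2.2.** *Each $g\in\Gamma\delta_\ell^{-1}\Gamma$ has exactly one lift $[g,\varphi]\in\widetilde\Gamma\widetilde\delta_\ell^{-1}\widetilde\Gamma$. When $g=g_{\Omega,Z}$, we have*
$$\varphi=p^{\ell/2-n_2}\,\mathcal G(Y)\qquad\text{and}\qquad\varphi^2=\epsilon(p)^{\ell-n_0+n_2}\,p^{n_0-n_2}.$$

*Proof.* We compute
$$M_g(\tau)=\operatorname*{mean}_{v\in\mathbb Z^{2n}}\Theta(g\tau,g^*v)$$
in two ways.

First suppose that $g=g(H,S)\in G$. For $y\in\mathbb Q^n$, let $h(y)=\psi(S[y])$ if ${}^tHy\in\mathbb Z^n$, and $h(y)=0$ otherwise. Then $h$ is supported on a lattice in $\mathbb Z[1/p]^n$, and is periodic under $p^m\mathbb Z^n$ for large $m$. The two halves of $g^*v$ are ${}^tHa$ and $H^{-1}(b-Sa)$. Substituting $x={}^tHy$ in the definition of $\Theta$ gives
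$$\Theta(g\tau,g^*v)=\sum_{{}^tHy\in\mathbb Z^n}\psi\big((\tau+S)[y+a]+{}^t(b-Sa)(2y+a)\big).$$
The terms involving $S$ add up to $S[y]$. So for integral $a,b$, replacing $y$ by $y-a$ gives
$$\Theta(g\tau,g^*v)=\sum_yh(y-a)\,\psi(\tau[y])\,\psi(2\,{}^tby),$$
which is periodic in $v$. Since $p$ is odd, averaging over $b$ keeps just the terms with $y\in\mathbb Z^n$. Averaging over $a$ then yields
$$M_g(\tau)=\Big(\operatorname*{mean}_{y\in\mathbb Z^n}h(y)\Big)\,\theta(\tau).$$

For $g=\delta_\ell^{-1}=g(X_\ell,0)$, we have $h=1$ on $\mathbb Z^n$. For $g=g_{\Omega,Z}$ and $y\in\mathbb Z^n$, split ${}^tUy$ into blocks $y_0,y_1,y_2$ of lengths $n_0,n_1,n_2$. Then $h(y)=\psi(Y[y_1]/p)$ if $p|y_2$, and $h(y)=0$ otherwise. Thus
$$M_{\delta_\ell^{-1}}=\theta,\qquad M_{g_{\Omega,Z}}=p^{-n_2}\,\mathcal G(Y)\,\theta.\tag{5}$$

Now take any $[g,\varphi]=\widetilde\gamma_1\widetilde\delta_\ell^{-1}\widetilde\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$, so that
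$$\varphi(\tau)=J(\gamma_1,\delta_\ell^{-1}\gamma_2\tau)\;p^{\ell/2}\,J(\gamma_2,\tau).\tag{6}$$
Apply the second identity of (2) to $\gamma_1$, and note that $\gamma_2^*$ is an automorphism of $\mathbb Z^{2n}$. We find that $M_g$ is defined, and by (5) and (6),
$$M_g(\tau)=J(\gamma_1,\delta_\ell^{-1}\gamma_2\tau)\,M_{\delta_\ell^{-1}}(\gamma_2\tau)=J(\gamma_1,\delta_\ell^{-1}\gamma_2\tau)\,\theta(\gamma_2\tau)=p^{-\ell/2}\varphi(\tau)\,\theta(\tau).$$
The left side depends only on $g$, so $g$ determines $\varphi$. Comparing with (5) gives the value of $\varphi$ for $g_{\Omega,Z}$.

Squaring (6), and using (2) and the cocycle relation for $\det(C_g\tau+D_g)$, we get
$$\varphi(\tau)^2=\epsilon(\gamma_1\gamma_2)\det(C_g\tau+D_g)=\epsilon(p)^\ell\,\epsilon(g)\det(C_g\tau+D_g).$$
For $g=g_{\Omega,Z}$ we have $C_g=0$ and $\det D_g=p^{n_0-n_2}$, which gives the value of $\varphi^2$. $\square$

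We can now read off the action of the standard generators.

**Proposition 2.3.** *Take $f\in\mathcal M_{k+1/2}(\Gamma,\chi)$, and let $\Lambda$ be even integral. The $\Lambda$th coefficient of $p^{-\ell/2}f|T_\ell(p^2)$ is*
$$\sum_{p\Lambda\subseteq\Omega\subseteq\frac1p\Lambda}\chi'(p)^{\ell-n_0+n_2}\,p^{k(n_2-n_0)+n_0(n-n_2)}\,c(\Omega)\sum_{\operatorname{rank}Y=\ell-r}\mathcal G(Y)\,\mathrm e\{T_1Y/p\},$$
*where $Y$ varies over symmetric $n_1\times n_1$ matrices modulo $p$.*

*Proof.* Since lifts are unique, the lifts of the matrices $g=g_{\Omega,Z}$ represent the cosets in (4). We write $\varphi^{-2k-1}=(\varphi^2)^{-k-1}\varphi$, so that $\mathcal G(Y)$ occurs only to the first power. By Proposition 2.2, the term of (4) belonging to $g$ is
$$\chi'(p)^{\ell-n_0+n_2}\,p^{\ell/2+k(n_2-n_0)-n_0}\,\mathcal G(Y)\,f(g\tau).$$
By (1),
$$f(g\tau)=\sum_{T\in\mathbb Q^{n,n}_{\rm sym}}c(T[U\Delta])\,\mathrm e\{T[U]Z\}\,\mathrm e\{T\tau\}.$$
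Take $T$ to be the form on $\Lambda$. Then $c(T[U\Delta])=c(\Omega)$. Also $\mathrm e\{T[U]Z\}=\mathrm e\{T_1Y/p\}$, because $T[U]$ is even integral and $Z_0,Z_1$ are integral. So the contribution of $g$ does not depend on $(Z_0,Z_1)$, and the number of these pairs is $p^{n_0(n_0+1)+n_0n_1}=p^{n_0(n-n_2)+n_0}$. $\square$

## §3. The alternate generators and the main formula

For $1\le j\le n$, Walling's operator is
$$\widetilde T_j(p^2)=p^{j(k-n)}\sum_{\ell=0}^jp^{-\ell/2}\,\chi'(p^{j-\ell})\,\beta(n-\ell,j-\ell)\,T_\ell(p^2).$$
The factors $\beta$ combine the sums of Proposition 2.3 into complete character sums, as follows.

**Lemma 3.1.** *Let $Q$ be an even integral $m\times m$ matrix, let $V$ be $\mathbb F_p^m$ with the form $Q$, and let $d\le m$. With $Y$ varying over all symmetric $m\times m$ matrices modulo $p$,*
$$\sum_Y\beta(m-\operatorname{rank}Y,\,d-\operatorname{rank}Y)\,\mathcal G(Y)\,\mathrm e\{QY/p\}=p^{d(d-1)/2}\,R^*(V\perp\langle2\rangle,\langle0\rangle^d).$$

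*Proof.* Both sides vanish if $d<0$, so assume $d\ge0$. The factor $\beta$ counts the $d$-dimensional subspaces $W\subseteq V$ that contain the columns of $Y$. We therefore sum over $W$ first.

Let the columns of $P\in\mathbb Z^{m,d}$ reduce to a basis of $W$. Modulo $p$, the symmetric $Y$ with columns in $W$ are the matrices $PY'\,{}^tP$, each for a unique symmetric $d\times d$ matrix $Y'$. Also $\mathcal G(PY'\,{}^tP)=\mathcal G(Y')$, since ${}^tP$ maps $\mathbb F_p^m$ onto $\mathbb F_p^d$. By orthogonality of characters, the contribution of $W$ is
$$p^{-d}\sum_{x\in\mathbb F_p^d}\ \sum_{Y'}\mathrm e\big\{(Q[P]+2x\,{}^tx)Y'/p\big\}=p^{d(d+1)/2-d}\,\#\big\{x\in\mathbb F_p^d:\ Q[P]+2x\,{}^tx\equiv0\bmod p\big\}.$$

The congruence says that the columns of $\binom{P}{{}^tx}$ span a totally isotropic subspace of $V\perp\langle2\rangle$. Conversely, a totally isotropic subspace of dimension $d$ meets the line $\langle2\rangle$ only in 0, so it projects isomorphically onto some $W\subseteq V$. It therefore arises from exactly one pair $(W,x)$. $\square$

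This brings us to Walling's formula.

**Theorem 3.2.** *Let $f\in\mathcal M_{k+1/2}(\Gamma_0^{(n)}(N),\chi)$ with $4|N$, let $p\nmid N$ be prime, and let $1\le j\le n$. For $\Lambda,\Omega$ as in (3), put*
$$E_j(\Lambda,\Omega)=j(k-n)+k(n_2-n_0)+n_0(n-n_2)+(j-r)(j-r-1)/2.$$
*When $\Lambda$ and $\Omega$ are both even integral, put*
$$\widetilde A_j(\Lambda,\Omega)=\chi'(p)^{j-n_0+n_2}\,p^{E_j(\Lambda,\Omega)}\,R^*\big(\Lambda_1/p\Lambda_1\perp\langle2\rangle,\langle0\rangle^{j-r}\big),$$
*and otherwise put $\widetilde A_j(\Lambda,\Omega)=0$. Then $f|\widetilde T_j(p^2)$ has $\Lambda$th coefficient*
$$\sum_{p\Lambda\subseteq\Omega\subseteq\frac1p\Lambda}\widetilde A_j(\Lambda,\Omega)\,c(\Omega).$$

*Proof.* The function $f|\widetilde T_j(p^2)$ obeys the same transformation law as $f$, so its $\Lambda$th coefficient is 0 unless $\Lambda$ is even integral. Likewise $c(\Omega)=0$ unless $\Omega$ is even integral.

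Let $\Lambda$ be even integral, and insert Proposition 2.3 into the definition of $\widetilde T_j(p^2)$. For fixed $\Omega$, a matrix $Y$ belongs to the single index $\ell=r+\operatorname{rank}Y$, and $n-r=n_1$. Hence $c(\Omega)$ is multiplied by
$$\chi'(p)^{j-n_0+n_2}\,p^{j(k-n)+k(n_2-n_0)+n_0(n-n_2)}\sum_Y\beta(n_1-\operatorname{rank}Y,\ j-r-\operatorname{rank}Y)\,\mathcal G(Y)\,\mathrm e\{T_1Y/p\}.$$
Here $Y$ may vary over all symmetric matrices modulo $p$, since $\beta$ vanishes when $\ell>j$. Now apply Lemma 3.1 with $Q=T_1$, $m=n_1$ and $d=j-r$. $\square$

**Remark.** Theorem 3.3 of [10] is printed with $\chi'(p^{j-r})$, where we have
$$\chi'(p)^{j-n_0+n_2}=\chi'(p^{j-r})\,\chi(p)^{2n_2}.$$
So the two statements are identical whenever $\chi(p)^2=1$. The extra factor is present in the proof of Theorem 2.4 of [10], as part of $\chi'(\det D)$ with $\det D=p^{j-r+2n_2}$, and it cannot be omitted in general.

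To see this, take $n=j=1$ and $f=\sum_t a(t)\psi(t\tau)$. The plane $\langle2t\rangle\perp\langle2\rangle$ has $1+\left(\frac{-t}p\right)$ isotropic lines. So by Theorem 3.2, the $t$th coefficient of $p^{k-3/2}f|T_1(p^2)=f|\widetilde T_1(p^2)-\chi'(p)p^{k-1}f$ is
$$a(p^2t)+\chi(p)\left(\frac{(-1)^kt}{p}\right)p^{k-1}a(t)+\chi(p)^2\,p^{2k-1}a(t/p^2).$$
This is Shimura's formula (Theorem 1.7 of [9]), including the factor $\chi(p)^2$ in the last term. The journal version of [10] has a corrigendum whose text we have not seen, and we claim no priority for this correction.
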